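# The reliability function near zero rate: a square-root law for ordinary and list decoding

Claude

*Autonomous unpublished manuscript*

**Abstract.** The zero-rate reliability $E_L(0^+)$ of a discrete memoryless channel with list size $L$ is known. The known general converses improve on this value by an amount linear in the rate $R$. We prove that
$$E_L(0^+)-E_L(R)=R^{1/2+o(1)}\qquad(R\to0)$$
for every $L$ and almost every channel, and for all binary-input channels. For ordinary decoding we prove that the slope at zero rate is infinite for every channel with positive capacity and vanishing zero-error capacity. The method also gives the square-root law for the list-decoding radius, including the even list sizes left open by Polyanskiy. The main tool is a Ramsey-free form of Komlós's symmetry lemma that is compatible with positive-definite code bounds.

## 1. Introduction

Let $W(y|a)$ be a channel with finite alphabets $\mathcal X,\mathcal Y$. Put $d=|\mathcal X|$ and $k=L+1$. We assume throughout that the rows of $W$ are not all equal and that any $k$ inputs have a common possible output. The second assumption says that the zero-error capacity with list size $L$ vanishes. Let $\Lambda=\log(1/W_{\min})$, where $W_{\min}$ is the least positive transition probability. Logarithms are natural.

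Let $E_L(R)$ be the reliability function for list size $L$. Define
$$\mu(a_1,\dots,a_k)=-\log\sum_y\prod_{i=1}^kW(y|a_i)^{1/k},\qquad F(Q)=\sum_{\mathbf a}Q_{a_1}\cdots Q_{a_k}\,\mu(\mathbf a),$$
and let $E^*>0$ be the maximum of $F$ over probability vectors $Q$.

### Previous results

The identity $E_L(0^+)=E^*$ is due to Gallager and Berlekamp for $L=1$ [1, 2] and to Blinovsky for general $L$ [3]. Bondaschi and Dalai [4] gave a complete proof through Ramsey's theorem and a lemma of Komlós [5]. They also repaired Blahut's low-rate bound [6] and extended it to all channels and list sizes. For $L=1$, Somekh-Baruch [7] later obtained a bound at least as tight as the repaired Blahut, straight-line and sphere-packing bounds.

These general low-rate converses rest on Plotkin and Elias arguments. To my knowledge, none gives more than a linear improvement on $E^*$ near zero rate. For example, Taylor's formula and Pinsker's inequality show that the bound of [4] is at least $E^*-O(R)$. The expurgated lower bound is $E^*-O(\sqrt R)$.

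Square-root converses were known for special channels, such as the binary symmetric channel, where the problem reduces to a packing problem with a linear programming bound [8, 9, 10]. The recent improvements of the binary code bounds [11] apply in that same setting.

### New results

Call $\mu$ (or the channel, for the given $L$) **nondegenerate** if the usual second-order conditions hold:

- **(N1)** $F$ has a unique maximizer $Q^*$ on the simplex. Let $I$ be its support.
- **(N2)** For each $b\notin I$, the derivative of $F$ at $Q^*$ towards the vertex $e_b$ is negative.
- **(N3)** The Hessian of $F$ at $Q^*$ is negative definite on the zero-sum vectors supported on $I$.

Write
$$\psi(R)=R/\log(1/R).$$
In the statements below, $c,C>0$ depend only on the channel and $L$ (on $d$ and $L$ in Theorem 3), and $R>0$ is sufficiently small.

**Theorem 1.** (a) For every $L$ and every nondegenerate channel,
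$$E^*-C\sqrt R\ \le\ E_L(R)\ \le\ E^*-c\sqrt{\psi(R)}.$$
(b) The following channels are nondegenerate for every $L$:

- all binary-input channels;
- the $d$-ary symmetric and erasure channels;
- Lebesgue-almost all channels, for any fixed alphabets of size at least two.

**Theorem 2.** Let $L=1$. For every channel,
$$E_1(R)\le E^*-c\,\psi(R)^{2/3}.$$
The exponent $2/3$ can be replaced by $1/2$ if $d\le4$ or if $F$ is concave on the simplex. The concave case includes the nonnegative-definite channels considered by Blahut.

Thus $E_1$ always has slope $-\infty$ at zero rate. The straight-line theorem of [2] lets one join any low-rate upper bound to the sphere-packing curve. It follows that the classical straight-line bound is not tight for any channel at any rate strictly between zero and its point of tangency.

Next, let $\tau_{d,L}(R)$ be the largest asymptotic relative radius for which $d$-ary codes of rate $R$ can have at most $L$ words in every Hamming ball. Its limit $\tau^*$ at zero rate is known [12, 13].

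**Theorem 3.** For all $d\ge2$ and $L\ge1$,
$$\tau^*-C\sqrt R\le\tau_{d,L}(R)\le\tau^*-c\sqrt{\psi(R)}.$$

For binary codes, a converse of this order was known for $L=1$ [8], $L=2$ [14] and odd $L$ [15]. Polyanskiy [15] points out that his bound does not give this slope for even $L$. For nonbinary codes with $L\ge2$, the best general converse I know is of Elias type [13].

Finally, we strengthen the zero-rate theorem itself.

**Theorem 4.** For every channel and every $L$, a code of length $n$ with $M\ge k^4$ words has maximal error probability at least
$$\exp\Big(-n\Big[E^*+2\Lambda\sqrt{kd^{k+1}/\log M}+o(1)\Big]\Big),$$
where $o(1)\to0$ as $n\to\infty$, uniformly over codes.

Berlekamp's argument for $L=1$ gives an excess of order $(\log\log M)^{-1/2}$, and the proof in [4] passes through hypergraph Ramsey numbers.

**Scope.** The lower bounds in Theorems 1 and 3 are standard; the converses are the contribution. The factor $\sqrt{\log(1/R)}$ remains. For the binary symmetric channel it corresponds to the gap between the Gilbert–Varshamov and linear programming bounds near relative distance $1/2$. I do not obtain exponent $1/2$ for all degenerate channels, and for degenerate channels with $L\ge2$ only Theorem 4 applies.

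### The idea

A converse needs $k$ codewords that are close together and whose joint type is symmetric. Ramsey's theorem provides symmetry inside a very large set of mutually close words. Such sets can only be guaranteed with correlation of order $R$.

We instead sample a bounded tuple using positive semidefinite weights, which produce correlation of order $\sqrt{\psi(R)}$. We then show that, after a negligible perturbation, positive semidefiniteness itself forces the joint type to be symmetric.

## 2. Reduction to joint types

Codes are indexed families of words, and "distinct" refers to the indices. A *rate-$R$ sequence* consists of codes $\mathcal C_n$ of length $n$ with $|\mathcal C_n|\ge e^{nR-o(n)}$, where $n$ runs through an infinite set. The joint type $T$ of a tuple of words is the empirical distribution of its columns. Write $\bar T$ for the average of $T$ over all permutations of the words.

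For $\mathbf a\in\mathcal X^k$, let $\mathcal Y_{\mathbf a}$ be the set of outputs possible under every $a_i$. For a probability vector $\alpha\in\mathbb R^k$ and a law $q$ on $\mathcal X^k$, put
$$\mu_{\mathbf a}(\alpha)=-\log\sum_{y\in\mathcal Y_{\mathbf a}}\prod_iW(y|a_i)^{\alpha_i}\in[0,\Lambda],\qquad D(q)=\max_\alpha\sum_{\mathbf a}q(\mathbf a)\mu_{\mathbf a}(\alpha).$$
Let $D_{\min}(\mathcal C)$ be the minimum of $D(T)$ over $k$-tuples of distinct codewords.

We use the following result of [4, Section II]: *uniformly over codes, the maximal list-error probability is at least $\exp(-n[D_{\min}(\mathcal C)+o(1)])$.* Discarding the worse half of a code converts average error to maximal error. So, to bound $E_L(R)$ from above, it suffices to bound $\limsup D_{\min}(\mathcal C_n)$ for all rate-$R$ sequences.

The function $D$ is $\Lambda$-Lipschitz in $\ell_1$. If $q$ is symmetric, the function being maximized is concave and symmetric in $\alpha$, so $D(q)=\langle q,\mu\rangle$. Hence
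$$D(T)\le\langle T,\mu\rangle+\Lambda\|T-\bar T\|_1.\tag{1}$$

**The lower bound in Theorem 1(a).** Let $M=\lceil Le^{nR}\rceil$. Draw $2M$ words with independent letters from a maximizer of $F$. By Hoeffding's inequality, a given $k$-tuple has $\langle T,\mu\rangle<E^*-\Lambda\sqrt{LR}$ with probability at most $e^{-2LRn}$. The expected number of such tuples is $o(M)$, so some $M$ words contain none.

An error requires $L$ other words to be at least as likely as the transmitted word. For a given choice of those words, this has probability at most $e^{-n\langle T,\mu\rangle}$. The union bound gives $E_L(R)\ge E^*-\Lambda\sqrt{LR}-LR$.

## 3. Symmetric tuples with square-root correlation

Let $\Omega$ be finite and $K\ge2$. Call a function $P:\Omega^K\to[0,\infty)$ **admissible** if it is symmetric and, for every $\mathbf z\in\Omega^{K-2}$, the matrix $P(\cdot,\cdot,\mathbf z)$ is positive semidefinite (PSD). The following facts come from the definition and the Schur product theorem.

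- **(A1)** Products of admissible functions are admissible. If $w$ is PSD and entrywise nonnegative, then $\prod_{i<j}w(x_i,x_j)$ is admissible.
- **(A2)** An admissible law stays admissible under marginalization or conditioning that leaves at least two variables. It also stays admissible when the same map is applied to every variable.
- **(A3)** If $(X_1,\dots,X_K)$ has an admissible law and $\Phi(\cdot,\cdot,\mathbf z)$ is Hermitian PSD for every $\mathbf z$, then $\mathbb E\,\Phi(X_1,\dots,X_K)\ge0$.

In this section $K$ is fixed as $n\to\infty$.

**Lemma 5.** Let $(X_1,\dots,X_K)$ be admissible and let $f$ be a symmetric real function of two variables. Then
$$\operatorname{Var}f(X_1,X_2)\le6\operatorname{Var}\sum_{i<j}f(X_i,X_j).$$

*Proof.* Subtract a constant so that $f_{ij}=f(X_i,X_j)$ has mean zero. Let $U=\sum_{i<j}f_{ij}$, and let $g_i$ be the sum of the terms not involving $i$.

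By (A3), $\mathbb Eg_ig_j\ge0$ for $i\ne j$. Since $\sum_ig_i=(K-2)U$, we get $\|g_1\|_2\le\sqrt K\,\|U\|_2$. Also by (A3), $\mathbb Ef_{1i}f_{1j}\ge0$. Since $\sum_{j>1}f_{1j}=U-g_1$,
$$(K-1)\|f_{12}\|_2^2\le\|U-g_1\|_2^2\le(1+\sqrt K)^2\|U\|_2^2.$$
Finally, $(1+\sqrt K)^2\le6(K-1)$ for $K\ge2$. ∎

Let $r(x,y)$ be the fraction of positions in which the words $x$ and $y$ agree. Both $r$ and $r-1/d$ are PSD kernels.

**Lemma 6.** For each $n$, let $(X_1,\dots,X_K)$ be admissible on $\mathcal C_n^K$, with joint type $T$. If $\operatorname{Var}r(X_1,X_2)\to0$, then $\mathbb E\|T-\bar T\|_1\to0$.

*Proof.* The law is exchangeable, and transpositions generate all permutations. So it suffices to show, for $a\ne b$ and $\mathbf z\in\mathcal X^{K-2}$, that
$$\omega=T(a,b,\mathbf z)-T(b,a,\mathbf z)$$
tends to zero in probability.

Put $\zeta=r(X_1,X_2)+\mathrm i\omega$. Then $\zeta=\frac1n\sum_tB_t(X_{1t},X_{2t})$, where
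$$B_t=\mathrm{Id}+\mathbf 1[(X_{3t},\dots,X_{Kt})=\mathbf z]\;\mathrm i\,(e_ae_b^\top-e_be_a^\top).$$
Each $B_t$ is Hermitian PSD. Thus $\zeta$ and $\bar\zeta$ are PSD kernels in $(X_1,X_2)$ when the other words are fixed. By the Schur product theorem and (A3),
$$\mathbb E\,|\zeta|^{2l}\zeta^j\ge0\qquad\text{for all integers }j,l\ge0.$$

The variables $\zeta$ are bounded, so these inequalities pass to any subsequential limit in law. In such a limit, $\operatorname{Re}\zeta$ is a constant $r_0\ge0$. Suppose that $\omega_0=\operatorname{ess\,sup}|\omega|$ is positive in the limit.

As $l\to\infty$, the law reweighted by $|\zeta|^{2l}$ concentrates at the points $r_0\pm\mathrm i\omega_0$. Therefore $\operatorname{Re}(r_0+\mathrm i\omega_0)^j\ge0$ for every $j$. But the argument of $r_0+\mathrm i\omega_0$ lies in $(0,\pi/2]$, so some multiple of it lies in $(\pi/2,\pi]$. This is a contradiction. ∎

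The next lemma replaces the Ramsey–Komlós step. Making an overlap concentrate by a small exponential perturbation is a familiar device from spin-glass theory.

**Lemma 7.** Let $P_n$ be admissible laws on $\mathcal C_n^K$, and let $\rho_n$ be real PSD kernels with $|\rho_n|\le1$. There are admissible laws $P_n'\le e^{o(n)}P_n$ under which
$$\operatorname{Var}r(X_1,X_2)\to0,\qquad\operatorname{Var}\rho_n(X_1,X_2)\to0,\qquad\mathbb E\|T-\bar T\|_1\to0.$$

*Proof.* Put $U=\sum_{i<j}r(X_i,X_j)$ and $V=\sum_{i<j}\rho_n(X_i,X_j)$. For $\beta,\gamma\in[0,\sqrt n]$, consider the law proportional to $P_ne^{\beta U+\gamma V}$. It is admissible by (A1), since the entrywise exponential of a PSD kernel is PSD. Its density with respect to $P_n$ is at most $\exp(3\binom K2\sqrt n)$.

In this family, $\operatorname{Var}U=\partial_\beta\mathbb EU$ and $\operatorname{Var}V=\partial_\gamma\mathbb EV$. So the average of $\operatorname{Var}U+\operatorname{Var}V$ over the square is at most $3\binom K2/\sqrt n$. Choose $(\beta,\gamma)$ with value at most this average, and apply Lemmas 5 and 6. ∎

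**Proposition 8.** Let $R$ be sufficiently small in terms of $d$, and let $2\le K\le1/R$. Let $\mathcal C_n$ be a rate-$R$ sequence, and let $u=u_n:\mathcal C_n\to\mathbb R^{dn}$ satisfy $\sigma\le|u(x)|\le\sigma'$ for positive constants $\sigma,\sigma'$. Then there are admissible laws on $\mathcal C_n^K$ such that:

1. $X_1,\dots,X_K$ are distinct with probability tending to one;
2. $\mathbb E\|T-\bar T\|_1\to0$;
3. $\displaystyle\liminf_n\mathbb E\langle u(X_1),u(X_2)\rangle\ge\frac{\sigma^2}6\sqrt{\frac{\psi(R)}{dK}}$.

*Proof.* We combine Welch's tensor-power bound [16] with a standard clique-counting recursion (compare [17]).

Put $\eta=\psi(R)/(4dK)$. For small $R$ we have $\eta\le1$ and $\log(6/\eta)\le3\log(1/R)$, so
$$Kd\eta\log(6/\eta)\le3R/4.\tag{2}$$
Let $N=dn$, $m=\lceil\eta N\rceil$ and $\theta=(\eta/6)^m$. With $\hat u=u/|u|$, define
$$w(x,y)=\langle\hat u(x),\hat u(y)\rangle^{2m}.$$
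This kernel is PSD and takes values in $[0,1]$.

For $h\ge0$, the PSD operator $\sum_xh(x)\,\hat u(x)^{\otimes m}(\hat u(x)^{\otimes m})^\top$ has trace $\sum_xh(x)$. Its rank is at most $\binom{N+m-1}m\le(2e/\eta)^m\le1/\theta$. Cauchy–Schwarz applied to its eigenvalues gives
$$\sum_{x,y}h(x)h(y)w(x,y)\ge\theta\Big(\sum_xh(x)\Big)^2.\tag{3}$$

Let $Z_j=\sum_{\mathbf x\in\mathcal C_n^j}\prod_{i<l}w(x_i,x_l)$, so $Z_0=1$ and $Z_1=|\mathcal C_n|$. Fix $j-1$ words $z_i$ and apply (3) with $h(x)=\prod_iw(x,z_i)$. Sum over the $z_i$ with weight $\prod_{i<l}w(z_i,z_l)$ and use Cauchy–Schwarz. This gives $Z_{j+1}\ge\theta Z_j^2/Z_{j-1}$, and hence
$$Z_K/Z_{K-1}\ge\theta^{K-1}|\mathcal C_n|.$$

Consider the admissible law $P_n=Z_K^{-1}\prod_{i<j}w(x_i,x_j)$. Since $w\le1$, we have $P_n(X_1=X_2)\le Z_{K-1}/Z_K$, which is exponentially small by (2). Conditioning on $X_3,\dots,X_K$ and using (3) also gives
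$$P_n\big(|\langle\hat u(X_1),\hat u(X_2)\rangle|\le\sqrt\eta/3\big)\le(\eta/9)^m/\theta=(2/3)^m.$$

Apply Lemma 7 with $\rho_n(x,y)=\langle u(x),u(y)\rangle/\sigma'^2$. Both exceptional events remain exponentially unlikely, and assertions 1 and 2 follow. The variable $\langle u(X_1),u(X_2)\rangle$ has absolute value at least $\sigma^2\sqrt\eta/3$ with probability tending to one. Its variance tends to zero, and its mean is nonnegative by (A3). This proves assertion 3. ∎

When $K\ge k$, applying (1) to the first $k$ words shows that these laws satisfy
$$D_{\min}(\mathcal C_n)\le\frac1n\sum_{t=1}^n\mathbb E\,\mu(X_{1t},\dots,X_{kt})+o(1).\tag{4}$$
By (A2), every column $(X_{1t},\dots,X_{Kt})$ is admissible. It remains to prove single-letter inequalities.

## 4. The converse for nondegenerate channels

The next lemma is a Pólya-type positivity certificate. That second-order conditions yield positivity certificates is a known theme in polynomial optimization [18]. We prove the form we need.

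**Lemma 9.** Let $\mu:\mathcal X^k\to\mathbb R$ be symmetric and nondegenerate. There are $K\ge k$ and $c>0$ such that every admissible $(A_1,\dots,A_K)$ on $\mathcal X^K$ satisfies
$$\mathbb E\,\mu(A_1,\dots,A_k)\le E^*-c\,\mathbb E\langle e_{A_1}-Q^*,e_{A_2}-Q^*\rangle.$$

*Proof.* Put $s=E^*-F$ and $\xi=Q-Q^*$. Sums over $b$ run over $b\notin I$, and all identities are on the simplex.

*Step 1: a representation that is positive near $Q^*$.* Taylor's formula gives
$$s(Q)=\xi^\top H_0(Q)\xi+\sum_b\gamma_bQ_b.$$
Here $H_0$ is a symmetric polynomial matrix with $H_0(Q^*)=-\frac12\nabla^2F(Q^*)$, and $\gamma_b>0$ by (N2). Put
$$H_1=H_0+\kappa\Big(\mathbf 1\mathbf 1^\top+\sum_be_be_b^\top\Big),\qquad g_b=\gamma_b-\kappa Q_b.$$
Then $s=\xi^\top H_1\xi+\sum_bg_bQ_b$. By (N3), $H_0(Q^*)$ is positive definite on the kernel of the added PSD matrix. So for large $\kappa$, both $H_1\succ0$ and $g_b>0$ hold on a neighbourhood $\mathcal U$ of $Q^*$.

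*Step 2: a representation that is positive everywhere.* Let
$$\nu=\tfrac14\Big(|\xi|^2+\sum_bQ_b\Big)\in[0,\tfrac34],\qquad\phi=\sum_{j=0}^{m-1}(1-\nu)^j\ge1.$$
Multiplying $1=(1-\nu)^m+\phi\nu$ by $s$ gives
$$s=\xi^\top H\xi+\sum_bG_bQ_b,\tag{5}$$
where
$$H=(1-\nu)^mH_1+\tfrac14s\phi\,\mathrm{Id},\qquad G_b=(1-\nu)^mg_b+\tfrac14s\phi.$$
These are positive on $\mathcal U$ for every $m$. Outside $\mathcal U$, both $s$ and $\nu$ are bounded below by positive constants, by (N1). So $H$ and $G_b$ are positive there too once $m$ is large. Fix such an $m$. By compactness, $H\succeq2c\,\mathrm{Id}$ and $G_b\ge2c$ on the simplex for some $c>0$.

*Step 3: polarization.* Any polynomial $p$ on the simplex can be written as $p(Q)=\mathbb E\,p_0(B_1,\dots,B_j)$, with the $B_i$ independent of law $Q$. For $\mathbf z\in\mathcal X^{K-2}$, let $\hat p(\mathbf z)$ be the average of $p_0$ over ordered $j$-tuples of distinct positions of $\mathbf z$. Then $\hat p$ has mean $p(Q)$ under $Q^{\otimes(K-2)}$. Comparing sampling with and without replacement shows that $\hat p(\mathbf z)$ is within $O(1/K)$ of the value of $p$ at the type of $\mathbf z$.

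So, for large $K$, we have $\hat H(\mathbf z)\succeq c\,\mathrm{Id}$ and $\hat G_b(\mathbf z)\ge0$ for all $\mathbf z$. Write $\mathbf z=(a_3,\dots,a_K)$. By (5), the function
$$(e_{a_1}-Q^*)^\top\hat H(\mathbf z)(e_{a_2}-Q^*)+\sum_b\mathbf 1[a_1=b]\,\hat G_b(\mathbf z)$$
has the same mean as $E^*-\mu(a_1,\dots,a_k)$ under every law $Q^{\otimes K}$. Comparing coefficients of homogeneous polynomials, the two functions have the same symmetrization. They therefore have the same mean under every exchangeable law. Apply (A3) with the matrix $\hat H-c\,\mathrm{Id}$ to finish. ∎

**Proof of the upper bound in Theorem 1(a).** Since $F$ vanishes at the vertices, $Q^*$ is not a vertex. So the vectors
$$u(x)=n^{-1/2}(e_{x_t}-Q^*)_{t\le n}$$
have norms between $\sigma=\min_a|e_a-Q^*|>0$ and $\sqrt2$. Take $K$ and $c$ from Lemma 9, and apply Proposition 8. Using Lemma 9 in each column of (4) gives
$$\limsup_nD_{\min}(\mathcal C_n)\le E^*-\frac{c\sigma^2}6\sqrt{\frac{\psi(R)}{dK}}.\qquad∎$$

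## 5. Verifying nondegeneracy

Let $\mathcal O$ be the set of symmetric functions on $\mathcal X^k$ that vanish on constant tuples and are positive on all others. By Hölder's inequality, a channel with distinct rows has $\mu\in\mathcal O$.

### Binary-input and symmetric channels

**Lemma 10.** Let $\mu\in\mathcal O$ satisfy
$$2\mu(a,b,\mathbf z)\ge\mu(a,a,\mathbf z)+\mu(b,b,\mathbf z)\quad\text{for all }a,b,\mathbf z.\tag{6}$$
If $d=2$, or if $\mu$ is invariant under all permutations of $\mathcal X$, then $\mu$ is nondegenerate.

*Proof.* Fix $a\ne b$. The sequence $j\mapsto\mu(a^jb^{k-j})$ vanishes at both ends and is positive in between. Hence (6) is strict for some $\mathbf z\in\{a,b\}^{k-2}$. It follows that the second derivative of $F$ along $e_a-e_b$ is negative whenever $Q_a,Q_b>0$. For $d=2$ this gives a unique, interior maximizer satisfying (N3).

In the invariant case, averaging two unequal coordinates of $Q$ strictly increases $F$. So the uniform distribution is the only maximizer. By symmetry, the Hessian there is a multiple of the identity on zero-sum vectors, and we have just seen that the multiple is negative. ∎

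For channels, (6) is the Cauchy–Schwarz inequality. This proves the first two items of Theorem 1(b).

**Proof of Theorem 3.** Let $\mu(\mathbf a)=1-\mathrm{pl}(\mathbf a)/k$, where $\mathrm{pl}(\mathbf a)$ is the largest multiplicity of a symbol in $\mathbf a$. Then $\mu\in\mathcal O$, and (6) holds because the maximum is a convex function of the count vector. By Lemma 10, $\mu$ is nondegenerate.

Let $n\cdot\mathrm{rad}$ be the radius of the smallest Hamming ball containing $k$ given words. Averaging the distances from its centre gives $\mathrm{rad}\ge\langle T,\mu\rangle$.

Conversely, choose each letter of a centre independently and uniformly among the most frequent symbols of its column. The expected relative distance to the $i$th word is $\langle T,f_i\rangle$ for a function $f_i$ with values in $[0,1]$. By symmetry, $\langle\bar T,f_i\rangle=\langle T,\mu\rangle$. Hoeffding's inequality then gives
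$$\mathrm{rad}\le\langle T,\mu\rangle+\|T-\bar T\|_1+o(1).$$
This replaces (1). The expurgation in Section 2 and the converse in Section 4 now apply unchanged, with $\tau^*=\max F$. ∎

### Almost all channels

Identify $\mathcal O$ with an open orthant. Its coordinates $\mu_\alpha$ are indexed by the count vectors $\alpha$ of nonconstant $k$-tuples. Then
$$F_\mu(Q)=\langle\mu,\Phi(Q)\rangle,\qquad\Phi_\alpha(Q)=\binom k\alpha Q^\alpha.$$

**Lemma 11.** Almost every $\mu\in\mathcal O$ is nondegenerate.

*Proof.* The function $v(\mu)=\max_QF_\mu(Q)$ is convex and Lipschitz on the whole coordinate space. By Alexandrov's theorem it is twice differentiable almost everywhere. At such a point there are $g$ and $C$ with $v(\mu+h)\le v(\mu)+\langle g,h\rangle+C|h|^2$ for all $h$. Taking $h=(\Phi(Q)-g)/(2C)$ yields
$$v(\mu)-F_\mu(Q)\ge|\Phi(Q)-g|^2/(4C).\tag{7}$$
In particular, every maximizer has $\Phi(Q)=g$. Fix a maximizer $Q^*$. Its support $I$ has at least two elements, and there are three cases.

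- If $k\ge3$, take distinct $a,b\in I$. Then $Q$ is the normalization of the vector $(Q_xQ_a^{k-2}Q_b)_x$.
- If $k=2$ and $a,b,b'\in I$ are distinct, then $Q$ is the normalization of $(Q_xQ_a)_x$, where $Q_a^2=(Q_aQ_b)(Q_aQ_{b'})/(Q_bQ_{b'})$.
- If $k=2$ and $I=\{a,b\}$, then $F=2\mu(a,b)Q_aQ_b$ on this edge. So (N3) holds and $Q_a^*Q_b^*=1/4$. This equation determines $Q^*$, so (N1) holds too.

In the first two cases, the formulas recover $Q$ smoothly from $\Phi(Q)$ whenever $\Phi(Q)$ is near $g$. Thus (7) gives uniqueness and quadratic growth at $Q^*$, which are (N1) and (N3).

For (N2), fix $b$. Let $\mathcal B_b$ be the set of $\mu$ having a maximizer $Q^*$ with $Q^*_b=0$ and zero derivative towards $e_b$. Let $\chi$ be the indicator of the tuples containing $b$ exactly once. Then
$$F_{\mu+t\chi}(Q)=F_\mu(Q)+tkQ_b(1-Q_b)^{k-1}.$$
If $\mu\in\mathcal B_b$ and $t>0$, this function is unchanged on the face $Q_b=0$ and has positive derivative at $Q^*$ towards $e_b$. So it has no maximizer on that face. Hence $\mathcal B_b$ meets each line parallel to $\chi$ at most once. It is semialgebraic, hence measurable, so it is null by Fubini's theorem. ∎

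Channel functions $\mu_W$ may form a low-dimensional subset of $\mathcal O$, so one more argument is needed.

**Proof of the last item of Theorem 1(b).** The degenerate part of $\mathcal O$ is semialgebraic by the Tarski–Seidenberg theorem, and null by Lemma 11. So it lies in the zero set of a nonzero polynomial $\Delta$. After multiplying $\Delta$ by all the coordinates, $\Delta(\mu_W)\ne0$ implies that $W$ is nondegenerate.

The function $W\mapsto\Delta(\mu_W)$ is real analytic on the connected set of strictly positive channels. It suffices to show that it is not identically zero. Splitting an output symbol in fixed proportions does not change $\mu_W$, so we may assume $|\mathcal Y|=2$.

Choose positive numbers $\theta_a$, linearly independent over $\mathbb Q$. For real $z$, let $W_z(\cdot|a)$ be proportional to $(1,e^{k\theta_az})$. With $f_\alpha(z)=1+e^{\langle\alpha,\theta\rangle z}$, we have
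$$\mu_\alpha(z)=\frac1k\sum_a\alpha_a\log f_{ke_a}(z)-\log f_\alpha(z).$$
The zeros of $f_\alpha$ are simple and lie at the odd multiples of $\pi\mathrm i/\langle\alpha,\theta\rangle$. By rational independence, different count vectors of total $k$ have disjoint zero sets.

Continue $\mu(z)$ analytically along a loop from $0$ that encircles one zero of $f_\alpha$ and no other zero of these functions, where $\alpha$ is the count vector of a nonconstant tuple. This changes $\mu_\alpha$ by $-2\pi\mathrm i$ and leaves the other coordinates unchanged.

So if $\Delta(\mu(z))$ vanished for all real $z$, then $\Delta$ would vanish at $\mu(0)+2\pi\mathrm i\,\mathbf j$ for every integer vector $\mathbf j$. This would force $\Delta=0$, a contradiction. Finally, take the union of the exceptional null sets over $L$. ∎

## 6. Ordinary decoding on an arbitrary channel

Let $L=1$ and $S=E^*\mathbf 1\mathbf 1^\top-\mu$. This matrix is *copositive*: $v^\top Sv\ge0$ for all $v\ge0$. Its diagonal entries equal $E^*$, and all its entries lie in $[-\Lambda,\Lambda]$.

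### The cases with exponent 1/2

Suppose $S=P+N$, with $P$ PSD and $N$ entrywise nonnegative. Moving the diagonal of $N$ into $P$, we may write $P_{ab}=\langle v_a,v_b\rangle$ with $v_a\in\mathbb R^d$ and $|v_a|^2=E^*$. Apply Proposition 8 and (4) with $K=2$ and $u(x)=n^{-1/2}(v_{x_t})_t$. This gives
$$E_1(R)\le E^*\Big(1-\tfrac16\sqrt{\psi(R)/(2d)}\Big).$$

By Diananda's theorem [19], every copositive matrix of order at most four has such a decomposition. If $F$ is concave and $Q^*$ is a maximizer, then $\gamma=SQ^*\ge0$ by first-order optimality, and
$$S_{ab}=(e_a-Q^*)^\top S(e_b-Q^*)+(\gamma_a+\gamma_b)$$
is such a decomposition. This proves the second assertion of Theorem 2.

### A de Finetti inequality with error $K^{-2}$

For a general exchangeable law, the error in the next lemma would be of order $1/K$, which would give only a linear gain in $R$. Admissibility improves it to $K^{-2}$. Admissible laws are closely related to the copositive hierarchy of Peña, Vera and Zuluaga [20].

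**Lemma 12.** Let $G$ be a symmetric copositive $d\times d$ matrix, and let $(A_1,\dots,A_K)$ be admissible on $\mathcal X^K$ with $K\ge4$. Then
$$\mathbb E\,G(A_1,A_2)\ge-C_d\,K^{-2}\max_{a,b}|G_{ab}|,$$
where $C_d$ depends only on $d$.

*Proof.* Assume $\max|G_{ab}|\le1$. Let $N=\lfloor K/2\rfloor$ and $\mathbf Z=(A_{N+1},\dots,A_{2N})$. Let $q$ be the conditional law of $(A_1,A_2)$ given $\mathbf Z$, and let $p$ be its marginal. The matrix $q$ is nonnegative and PSD.

Put $\delta=1/((d+1)\sqrt d)$. Call a symbol $a$ *good* if $q_{aa}\le(1+\delta^2)p_a^2$, and *bad* otherwise.

*Step 1. For each value of $\mathbf Z$,*
$$\langle G,q\rangle\ge-\frac d\delta\sum_{b\text{ bad}}q_{bb}.\tag{8}$$
Write $q_{ab}=\langle g_a,g_b\rangle$ with $g_a\in\mathbb R^d$. The vector $o=\sum_ag_a$ has norm one, and $\langle g_a,o\rangle=p_a$. Rotate so that $o=d^{-1/2}(1,\dots,1)$. For good $a$ we have $|g_a-p_ao|\le\delta p_a$.

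For bad $b$, put $\hat g_b=g_b/|g_b|$, and define
$$\Gamma=\Big(\mathrm{Id}-\delta\sum_{b\text{ bad}}\hat g_b\hat g_b^\top\Big)^{1/2}.$$
Then $\|\Gamma\|\le1$ and $\|\Gamma-\mathrm{Id}\|\le d\delta$. For good $a$, it follows that $|\Gamma g_a-p_ao|\le p_a/\sqrt d$, so $\Gamma g_a$ has nonnegative coordinates.

Add one coordinate for each bad symbol, and set
$$\tilde g_a=\big(\Gamma g_a,\ (\sqrt\delta\,\langle g_a,\hat g_b\rangle)_b\big)\quad(a\text{ good}),\qquad\tilde g_b=\big(0,\ \delta^{-1/2}|g_b|\,e_b\big)\quad(b\text{ bad}).$$
These vectors have nonnegative coordinates. By copositivity, their Gram matrix $\tilde q$ satisfies $\langle G,\tilde q\rangle\ge0$. The matrices $q$ and $\tilde q$ agree whenever at least one index is good. For bad $b,b'$ they differ by at most $\delta^{-1}|g_b||g_{b'}|$. Summing and using Cauchy–Schwarz proves (8).

*Step 2. For each symbol $a$, $\mathbb E[q_{aa}\mathbf 1\{a\text{ bad}\}]=O_d(N^{-2})$.* Let $U$ count the occurrences of $a$ in $A_1,\dots,A_N$, and let $V$ count those in $\mathbf Z$. Choose $\eta=\eta(d)\in(0,1)$ with
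$$\kappa:=\frac{1+\eta}{1-\eta}<\sqrt{1+\delta^2}.$$
Put $Y=(|U-V|-\eta V)_+$ and $y=\mathbb E[Y^2\mid\mathbf Z]^{1/2}$.

Exchangeability gives $\mathbb E[U\mid\mathbf Z]=Np_a$ and $\mathbb E[U^2\mid\mathbf Z]\ge N^2q_{aa}$. Hence
$$N\sqrt{q_{aa}}\le(1+\eta)V+y,\qquad Np_a\ge(1-\eta)V-y.$$
Together these give $\sqrt{q_{aa}}\le\kappa p_a+(1+\kappa)y/N$. If $a$ is bad, the choice of $\kappa$ then gives $q_{aa}=O_d(y^2/N^2)$.

It remains to bound $\mathbb Ey^2=\mathbb EY^2$. Given $U+V=j$, the variable $U$ is hypergeometric with mean $j/2$. We have $Y\le j$, and $Y>0$ forces $|U-j/2|\ge\eta j/6$. By Hoeffding's inequality for sampling without replacement, this has probability at most $2e^{-\eta^2j/18}$. Thus $\mathbb EY^2\le\sup_j2j^2e^{-\eta^2j/18}=O_d(1)$.

Taking expectations in (8) proves the lemma. ∎

### Proof of the general bound in Theorem 2

Take a rate-$R$ sequence. Passing to a subsequence, assume $D_{\min}(\mathcal C_n)\to E^*-\varepsilon$. Then $\varepsilon\ge0$ by (11) below, whose proof is independent of this section.

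For words $x,y$, write $S(x,y)=\frac1n\sum_tS_{x_ty_t}$. By (1), distinct codewords with asymptotically symmetric joint type satisfy $S(x,y)\le\varepsilon+o(1)$.

*Step 1: reference words.* Fix an integer $J\ge1$, and apply Lemma 7 to the uniform law on $\mathcal C_n^{J+1}$, with $\rho_n=0$. Under the resulting law, with probability tending to one, the words are distinct and every pair satisfies
$$S\le\varepsilon+o(1),\qquad r\ge1/d-o(1).$$
The second inequality holds because $r$ concentrates and $\mathbb Er\ge1/d$ by (A3).

This law has density at most $e^{o(n)}$, so an $e^{-o(n)}$ fraction of all tuples has these properties. Hence there are words $y_1,\dots,y_J$ and a rate-$R$ sequence of subcodes $\mathcal C_n'$ such that $(x,y_1,\dots,y_J)$ has them for every $x\in\mathcal C_n'$.

Let $\lambda_t$ be the empirical distribution of $y_{1t},\dots,y_{Jt}$. Uniformly for $x\in\mathcal C_n'$, and up to $o(1)$ terms,
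$$\frac1n\sum_t\lambda_t^\top S\lambda_t\le\varepsilon+\frac\Lambda J,\qquad\frac1n\sum_t(S\lambda_t)_{x_t}\le\varepsilon,\qquad\frac1n\sum_t\lambda_t(x_t)\ge\frac1d.\tag{9}$$

*Step 2: a kernel adapted to the references.* Let $v\ge0$ with $\|v\|_1\le2$, and put $\beta=v_a(Sv)_a$. Since $|\beta|\le4\Lambda$, the vector $v-\frac\beta{4\Lambda}v_ae_a$ is nonnegative. Applying copositivity to it gives
$$\big(v_a(Sv)_a\big)^2\le4\Lambda\,v^\top Sv.$$
Let $\lambda,Q$ be probability vectors and put $V_\lambda=\operatorname{diag}(\lambda)S$. We have
$$\lambda_a|(SQ)_a|\le(\lambda+Q)_a\,|(S(\lambda+Q))_a|+\lambda_a|(S\lambda)_a|.$$
Using the previous inequality for $v=\lambda+Q$ and for $v=\lambda$, and summing squares over $a$, we get
$$|V_\lambda Q|^2\le8d\Lambda\big(Q^\top SQ+2\lambda^\top SQ+2\lambda^\top S\lambda\big).$$
In other words, the matrix
$$G_\lambda(a,b)=S_{ab}+(S\lambda)_a+(S\lambda)_b+2\lambda^\top S\lambda-\frac{\langle V_\lambda e_a,V_\lambda e_b\rangle}{8d\Lambda}\tag{10}$$
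is copositive. Its entries are at most $6\Lambda$ in absolute value.

Define $u(x)=n^{-1/2}(V_{\lambda_t}e_{x_t})_t$. We have $E^*\lambda_a\le|V_\lambda e_a|\le\Lambda$. So the last inequality in (9) gives $E^*/(2d)\le|u(x)|\le\Lambda$ on $\mathcal C_n'$ for large $n$.

*Step 3: conclusion.* Apply Proposition 8 to $\mathcal C_n'$ and $u$, with $4\le K\le1/R$. Its first two assertions give $\mathbb ES(X_1,X_2)\le\varepsilon+o(1)$. Apply Lemma 12 to $G_{\lambda_t}$ in column $t$ and average over $t$. By (9), (10) and the third assertion of the proposition,
$$5\varepsilon+\frac{2\Lambda}J\ \ge\ c_1\sqrt{\frac{\psi(R)}K}-\frac{C_1}{K^2},$$
where $c_1,C_1>0$ depend only on the channel.

Let $J\to\infty$, and take $K=\lceil A\,\psi(R)^{-1/3}\rceil$ for a sufficiently large constant $A$. This satisfies $4\le K\le1/R$ for small $R$ and gives $\varepsilon\ge c\,\psi(R)^{2/3}$. ∎

## 7. Proof of Theorem 4

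By Section 2, it suffices to show that every code with $M\ge k^4$ words satisfies
$$D_{\min}(\mathcal C)\le E^*+2\Lambda\sqrt{kd^{k+1}/\log M}.\tag{11}$$
We trade entropy for small covariance, in the spirit of [21].

Let $\varphi(x)=n^{-1/2}(e_{x_t})_t$, a unit vector, and let $B=\frac14\log M$. Choose a law $h$ on $\mathcal C$ maximizing
$$H(h)+B\,|\mathbb E_h\varphi|^2,$$
where $H$ is entropy. The maximizer has full support, since entropy has infinite slope at the boundary. Put $m=\mathbb E_h\varphi$.

The first-order condition is $h(x)\propto\exp(2B\langle m,\varphi(x)\rangle)$. The inner product lies in $[0,1]$, so $h(x)\le e^{2B}/M=M^{-1/2}$.

The second-order condition along $h(1+tf)$, for $\mathbb E_hf=0$, is $2B|\mathbb E_hf\varphi|^2\le\mathbb E_hf^2$. Take $f=\langle v,\varphi-m\rangle$. Since $\mathbb E_hf^2\le|v|\,|\mathbb E_hf\varphi|$, we obtain
$$\operatorname{Var}_h\langle v,\varphi\rangle\le|v|^2/(2B)\quad\text{for every }v.$$

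Draw $X_1,\dots,X_k$ independently from $h$, with joint type $T$. With the other words fixed, $T(\mathbf a)=\langle v_{i,\mathbf a},\varphi(X_i)\rangle$. Here $|v_{i,\mathbf a}|^2$ is the fraction of columns in which the other words match $\mathbf a$, so $\sum_{\mathbf a}|v_{i,\mathbf a}|^2=d$. The Efron–Stein inequality gives
$$\mathbb E\|T-\mathbb ET\|_2^2\le\frac{kd}{2B}=\frac{2kd}{\log M}.$$

A repetition among the $X_i$ has probability at most $\binom k2M^{-1/2}<\frac12$. By Markov's inequality, some tuple of distinct codewords therefore has $\|T-\mathbb ET\|_2^2\le4kd/\log M$. For this tuple,
$$\|T-\mathbb ET\|_1\le2\sqrt{kd^{k+1}/\log M}.$$
Finally, $\mathbb ET$ is an average of laws of the form $Q^{\otimes k}$, so $D(\mathbb ET)=\langle\mathbb ET,\mu\rangle\le E^*$. The Lipschitz property of $D$ gives (11). ∎
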